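\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\hat\varphi}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}

\title{K\"ahler-Ricci flows with unbounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that the Ricci curvature can be unbounded along a normalized K\"ahler-Ricci flow which exists for all time and has uniformly bounded scalar curvature. The examples are complete metrics of finite volume on quasi-projective manifolds of log general type, in every dimension $n\ge2$. The obstruction to a Ricci bound is algebraic: a curve which meets the boundary and on which the log canonical bundle has degree zero. We also prove that contracting a curve which meets the boundary in finite time forces the scalar curvature to reach the order $(T-t)^{-2}$, and that on closed surfaces of general type there is no asymptotic Ricci bound depending only on the dimension.
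\end{abstract}

\section{Introduction}

Let $\oX$ be a projective manifold of complex dimension $n$, let $D$ be a divisor with simple normal crossings, and put $X=\oX\setminus D$ and $L=K_{\oX}+D$. We consider the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t\omega=-\ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
where $\omega_0$ is a cusp metric on $X$ (Definition \ref{cusp}). Such a metric is complete and has finite volume and bounded curvature. If $D=\emptyset$, it is an arbitrary K\"ahler metric. The solution exists for all time exactly when $L$ is nef \cite{LZ}. One then studies the normalized flow $e^{-s}\omega(e^s-1)$. A curvature is bounded along the normalized flow if and only if it is $O(1/t)$ along (\ref{flow}).

Sesum \cite{Se} proved that the normalized flow on a Fano manifold subconverges, smoothly outside a set of codimension four, provided that its Ricci curvature is bounded. Guo \cite{Gu} obtained Gromov-Hausdorff convergence on minimal models of general type under the same hypothesis. Convergence in the Fano case was later proved without it \cite{TZ,CW,Ba}, starting from Perelman's bound for the scalar curvature \cite{SeT}. On closed manifolds the scalar curvature is now known to obey the scale invariant bound whenever the canonical bundle is semiample \cite{Zh,SoT}, and at every finite singular time \cite{JS}. The Ricci curvature is bounded away from the singular fibers when the canonical bundle is semiample \cite{HLT}. The full curvature need not be bounded, and rational curves are an obstruction \cite{ToZ}.

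Is the Ricci bound automatic, as the scalar bound is? Does it at least follow from the scalar bound? We show that on quasi-projective manifolds both answers are negative. We write $\ric_{\min}$ and $\ric_{\max}$ for the extreme eigenvalues of the Ricci tensor.

In section 3 we find the obstruction.

\begin{theorem}\label{A}
Assume that $L$ is nef and big. Let $\Gamma\not\subset D$ be an irreducible curve with
$$L\cdot\Gamma=0,\qquad \Gamma\cap D\ne\emptyset,$$
and let $x\in\Gamma\cap X$. For every cusp metric $\omega_0$ there are $c>0$, times $t_j\to\infty$ and nonzero tangent vectors $v_j$ at points $x_j\to x$ such that
$$|v_j|^2_{\omega(t_j)}\ge e^{ct_j}|v_j|^2_{\omega_0}.$$
Consequently, for every neighborhood $U$ of $x$,
$$\liminf_{t\to\infty}\,\inf_U\ric_{\min}<0<\limsup_{t\to\infty}\,\sup_U\ric_{\max}.$$
\end{theorem}

Thus the Ricci curvature of (\ref{flow}) does not even tend to zero. Along the normalized flow it has eigenvalues of both signs of size at least a constant times $e^s$, for a sequence $s\to\infty$.

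In section 4 we show that the scalar curvature need not detect this. The following is our main result.

\begin{theorem}\label{B}
Let $\oY$ be a projective manifold of dimension $n\ge2$, let $B$ be a smooth connected divisor with $K_{\oY}+B$ ample, and let $Z$ be a smooth connected divisor in $B$. Let $\pi:\oX\to\oY$ be the blow-up of $Z$, with exceptional divisor $E$, and let $D$ be the strict transform of $B$. For every cusp metric on $X$ the flow (\ref{flow}) exists for all time, and
\begin{enumerate}
\item $|R|\le C/(1+t)$ on $X\times[0,\infty)$,
\item the conclusions of Theorem \ref{A} hold at every point of $E\cap X$,
\item $e^{ct}\le\sup_X\tr_{\omega_0}\omega(t)\le e^{Ct}$ for all large $t$.
\end{enumerate}
\end{theorem}

The simplest example is $\mathbb{P}^2$ blown up at one point of a smooth quartic, with the strict transform of the quartic removed. Before the blow-up, the normalized flow converges smoothly to a K\"ahler-Einstein metric \cite{LZ}. The blow-up adds a single affine line, and this destroys the Ricci bound.

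In section 5 we give two further applications of the same estimates. Lott and Zhang \cite{LZ} proved that a finite time singularity is of type II if $D\ne\emptyset$ and the whole K\"ahler class vanishes. One curve is enough, and it forces the rate found by Daskalopoulos and Hamilton \cite{DH} for $n=1$.

\begin{theorem}\label{C}
Assume that the flow (\ref{flow}) becomes singular at $T<\infty$. Let $\Gamma\not\subset D$ be an irreducible curve which meets $D$ and satisfies $([\omega_0]+2\pi Tc_1(L))\cdot\Gamma=0$. Then, for every $x\in\Gamma\cap X$,
$$\limsup_{t\to T}\,(T-t)^2R(x,t)\ge2T.$$
\end{theorem}

\begin{theorem}\label{Dthm}
Let $X$ be a closed minimal surface of general type whose canonical model has a singularity of type $A_{m-1}$, $m\ge2$. Then every K\"ahler-Ricci flow on $X$ satisfies
$$\liminf_{t\to\infty}\,t\min_X\ric_{\min}\le-m,\qquad \limsup_{t\to\infty}\,t\max_X\ric_{\max}\ge m-2.$$
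\end{theorem}

Such surfaces exist for every $m\ge5$: resolve $x_0^m=x_1g(x_1,x_2,x_3)$ in $\mathbb{P}^3$, with $g$ general of degree $m-1$. The manifolds in Theorem \ref{B} are not compact, and we do not decide whether the Ricci curvature is bounded along the normalized flow on each fixed closed manifold. Theorem \ref{Dthm} only shows that no such bound can depend on the dimension alone.

Several of our tools are borrowed. Barriers built from Kodaira's lemma go back to Tsuji \cite{Ts}, and comparing a flow with its time rescalings is a device used, for instance, in \cite{GLZ}. The last step of the scalar curvature estimate is Perelman's computation, in the form given to it in \cite{Zh,SoT}. That computation needs a bounded Ricci potential, and ours is unbounded. We get around this with a weight of self-bounded gradient, a notion from the $\bar\partial$ theory \cite{Mc}.

\section{Background and notation}

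We write $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$, $R=\tr_\omega\ric$, $\Delta=\tr_\omega\ddb$, $|\nabla f|^2=g^{j\bar k}f_jf_{\bar k}$ and $\Box=\partial_t-\Delta$. Constants $c,C>0$ may change from line to line. They do not depend on time unless we say so.

Let $s_i$ be defining sections of the components $D_i$ of $D$. Choose Hermitian metrics so that $y_i=-\log|s_i|^2\ge1$. On $X$, the form $\ddb y_i$ is the curvature form $\Theta_i$, which is smooth on $\oX$.

\begin{definition}\label{cusp}
A cusp metric is a metric of Carlson-Griffiths type,
$$\omega_0=\eta+\ddb\vp_0,\qquad \vp_0=-\sum c_i\log y_i .$$
Here $\eta$ is a K\"ahler form on $\oX$, $c_i>0$, and the norms $|s_i|$ are so small that $\omega_0\ge c\eta$. We put $[\omega_0]=[\eta]$.
\end{definition}

Fix a smooth volume form $\Omega_0$ on $\oX$ and let $\Omega=\Omega_0/\prod|s_i|^2$. Then $\chi=\ddb\log\Omega$ extends to a smooth form on $\oX$ in the class $2\pi c_1(L)$. The following facts are standard \cite{CG,Ko1}. The metric $\omega_0$ is complete, and its curvature is bounded with all derivatives. The derivatives of positive order of $\log y_i$ are bounded. The function $\log(\omega_0^n/\Omega)+2\sum\log y_i$ is bounded with all derivatives.

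\begin{theorem}[Lott, Zhang {\cite[Theorem 1.1]{LZ}}]
Starting from a cusp metric, (\ref{flow}) has a complete solution on $[0,T)$ whose curvature is bounded on compact time intervals. The maximal time $T$ is the supremum of the $t$ for which $[\eta]+2\pi tc_1(L)$ is a K\"ahler class on $\oX$.
\end{theorem}

On compact time intervals, $\omega(t)$ is uniformly equivalent to $\omega_0$, and the derivatives of the curvature are bounded by Shi's estimates. Put
$$u=\log\frac{\omega(t)^n}{\Omega},\qquad \vp(t)=\vp_0+\int_0^tu\,ds .$$
Then
\begin{equation}\label{basic}
\omega(t)=\eta+t\chi+\ddb\vp,\qquad \ric=-\chi-\ddb u,\qquad \ddot\vp=\dot u=-R .
\end{equation}
On each compact time interval $|\nabla u|$ is bounded and
\begin{equation}\label{short}
\vp=\vp_0-2t\sum\log y_i+O(t),
\end{equation}
with constants depending on the interval.

\begin{lemma}\label{max}
Let $Q:X\times[t_0,t_1]\to[-\infty,\infty)$ be upper semicontinuous and bounded above, with $Q\le K$ at time $t_0$. Assume that near every point where $Q>K$ it is smooth and $\Box Q\le0$. Then $Q\le K$.
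\end{lemma}

\begin{proof}
The function $\rho=\sum\log y_i$ is proper and nonnegative, and $|\Delta\rho|<A$ for some $A$. So $Q-\epsilon(\rho+At)$ attains its maximum. If the maximum exceeds $K$, it occurs at a time $t>t_0$, and $\Box$ of this function is both nonnegative and negative there. Now let $\epsilon\to0$.
\end{proof}

We call $v$ a subsolution if, wherever $v>-\infty$ and $t>t_0$, it is smooth and
$$\omega_v:=\eta+t\chi+\ddb v>0,\qquad \dot v\le\log(\omega_v^n/\Omega).$$
In that case $\Box(v-\vp)\le\log(\omega_v^n/\omega^n)-\tr_\omega\omega_v+n\le0$. So Lemma \ref{max} applies to $v-\vp$ whenever this difference is upper semicontinuous and bounded above on compact time intervals.

Since $\Box R=|\ric|^2\ge R^2/n$, Lemma \ref{max} gives
\begin{equation}\label{Rlow}
R\ge-\frac{n}{t+\delta}
\end{equation}
for some $\delta>0$. Integrating twice, we get
\begin{equation}\label{upper}
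\vp\le\vp_0+nt\log(1+t)-2t\sum\log y_i+Ct .
\end{equation}
This bound is strong near $D$. The next lemma carries it into $X$ along curves of small area.

\begin{lemma}\label{curve}
Let $\Gamma\not\subset D$ be an irreducible curve which meets $D$. Let $\nu:\Sigma\to\Gamma$ be its normalization and $\theta$ an area form on $\Sigma$. Assume that at time $t$ we have $\nu^*(\eta+t\chi)\le\epsilon\theta+\ddb h$, with $\epsilon>0$ and $h$ smooth. Then for all $x\in\Gamma\cap X$ and all $\ell\ge C$,
$$\vp(x,t)\le nt\log(1+t)-2t\log\ell+C(t+\epsilon\ell)+2\sup|h| .$$
\end{lemma}

\begin{proof}
The function $w=\nu^*\vp+h$ is bounded above and satisfies $\epsilon\theta+\ddb w\ge0$ outside $\nu^{-1}(D)$. It therefore extends to an $\epsilon\theta$-subharmonic function on $\Sigma$.

Choose a coordinate $z$ centered at a point of $\nu^{-1}(D)$. We use Green's formula with a nonnegative Green function. It shows that $\sup w$ exceeds the average of $w$ over $\Sigma$ by at most $C\epsilon$. The mean of the Green function over the circle $|z|=e^{-\ell}$ is at most $C\ell$, wherever the pole is. So the average of $w$ over $\Sigma$ exceeds its mean over this circle by at most $C\epsilon\ell$. On the circle some $y_i$ is at least $\ell$, and (\ref{upper}) finishes the proof.
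\end{proof}

Finally, let $j$ be a holomorphic embedding into $X$ of a neighborhood of the closed unit disc, with $j(0)=x$. Write $j^*\omega(t)=g_t\,i\,dz\wedge d\bar z$, and let $M_rf$ be the mean of $f\circ j$ over $|z|=r$. By (\ref{basic}), $(\vp\circ j)_{z\bar z}=g_t+O(t)$ for $t\ge1$. Hence
\begin{equation}\label{disc}
-Ctr^2\le M_r\vp(t)-\vp(x,t)\le r^2\max_{|z|\le r}g_t+Ctr^2 .
\end{equation}

\section{K\"ahler-Ricci flow near a null curve meeting the boundary}

In this section $L$ is nef and big. We use the normalized potential
$$\hp(t)=\frac{\vp(t)}t-n\log t,\qquad t\ge1 .$$
It is bounded above by (\ref{upper}). We will see that it keeps decreasing at $x$, while at a point at distance $e^{-s}$ from $x$ it essentially stops decreasing at time $s$.

Choose an ample line bundle with a metric of curvature at least $2\eta$. By Kodaira's lemma, some multiple $kL$ is the sum of this bundle and an effective divisor $F\ge D$. For a suitable Hermitian metric on $\mathcal O(F)$, the function $\Psi=\log|s_F|^2+\vp_0$ therefore satisfies
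\begin{equation}\label{Psi}
k\chi+\ddb\Psi\ge\eta+\omega_0\ \text{ outside }F,\qquad \Psi\le C-\sum y_i .
\end{equation}

\begin{proposition}\label{freeze}
For all $s\ge1$ and $t\ge s+k$,
$$\hp(t)\ge\hp(s)+\frac{\Psi}{s}-C .$$
\end{proposition}

\begin{proof}
First let $v=\vp_0+\frac tk\Psi+nt\log t-At$. By (\ref{Psi}), $\omega_v\ge\frac tk\omega_0$, so
$$\log(\omega_v^n/\Omega)\ge n\log t-2\sum\log y_i-C .$$
On the other hand $\dot v=\Psi/k+n\log t+n-A$. Hence $v$ is a subsolution for $A$ large. By (\ref{short}) and (\ref{Psi}), $v-\vp$ is bounded above on compact time intervals. It vanishes at $t=0$, so
\begin{equation}\label{low1}
\vp(t)\ge\vp_0+\frac tk\Psi+nt\log t-At .
\end{equation}

For $\lambda\ge1$, the function $\vp_\lambda(s)=\lambda^{-1}\vp(\lambda s)-ns\log\lambda$ is the potential of the flow $\lambda^{-1}\omega(\lambda s)$. That is, it solves the same equation as $\vp$, with $\eta/\lambda$ in place of $\eta$. Since $\vp_0\le0$, (\ref{low1}) gives
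$$\vp_\lambda(k)\ge\vp_0+\Psi-C,$$
with $C$ independent of $\lambda$. For $s\ge k$ put $v(s)=\vp(s-k)+\Psi$. By (\ref{Psi}),
$$\frac\eta\lambda+s\chi+\ddb v\ge\omega(s-k),\qquad\text{while}\qquad \dot v=\log\frac{\omega(s-k)^n}\Omega .$$
So $v$ is a subsolution for the rescaled flow. Again $v-\vp_\lambda$ is bounded above on compact time intervals, by (\ref{short}) and (\ref{Psi}). Lemma \ref{max} yields
$$\vp_\lambda(s+k)\ge\vp(s)+\Psi-C\qquad\text{for all }s\ge0,\ \lambda\ge1 .$$
Take $s\ge1$ and $\lambda=t/(s+k)$. The inequality becomes
$$(s+k)\big(\hp(t)+n\log(s+k)\big)\ge s\big(\hp(s)+n\log s\big)+\Psi-C .$$
Now use $k\hp(t)\le C$ and $(s+k)\log(s+k)-s\log s\le Cs$, and divide by $s$.
\end{proof}

We can now prove Theorem \ref{A}.

\begin{proof}
Since $L\cdot\Gamma=0$, we have $\nu^*\chi=\ddb h_0$ for a smooth function $h_0$. Take $\theta\ge\nu^*\eta$, and apply Lemma \ref{curve} with $\epsilon=1$, $h=th_0$ and $\ell=t$. For large $t$ this gives
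\begin{equation}\label{drop}
\hp(x,t)\le-2\log t+C .
\end{equation}
Choose a disc $j$ centered at $x$ which meets $F$ at most at $x$. Then $\Psi\circ j\ge N\log|z|-C$ for some $N$.

\begin{claim}\label{stretch}
There is $C_1$ such that for $s\ge1$ and $t\ge s+k$,
$$\max_{|z|\le e^{-s}}g_t\ge te^{2s}\big(\hp(x,s)-\hp(x,t)-C_1\big).$$
\end{claim}

\begin{proof}
Let $r=e^{-s}$, so that $M_r\Psi/s\ge-C$. Proposition \ref{freeze} and the left inequality in (\ref{disc}) give
$$M_r\hp(t)\ge M_r\hp(s)-C\ge\hp(x,s)-C .$$
The right inequality in (\ref{disc}) gives $M_r\hp(t)\le\hp(x,t)+t^{-1}r^2\max_{|z|\le r}g_t+C$.
\end{proof}

Fix $K\ge k+1$ with $\log K\ge C_1+1$, and let $t_j=K^j$. By (\ref{drop}), $\hp(x,t_j)\le-2j\log K+C$. Therefore
$$\hp(x,t_{j-1})-\hp(x,t_j)\ge\log K$$
for infinitely many $j$. For these $j$, Claim \ref{stretch} produces a point $x_j$ of the disc $|z|\le e^{-t_j/K}$ at which $g_{t_j}\ge e^{2t_j/K}$. Taking $v_j$ tangent to the disc proves the first assertion, with $c=1/K$.

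For a fixed vector $v$ we have $\partial_t\log|v|^2\le-\ric_{\min}$. If $\ric_{\min}\ge-c/2$ held on $U$ for all large $t$, this would contradict the first assertion. So $\liminf_t\inf_U\ric_{\min}\le-c/2$. Note that $n\ge2$, since a big line bundle on a curve has positive degree. The inequality $(n-1)\ric_{\max}\ge R-\ric_{\min}$ and (\ref{Rlow}) then give the statement about $\ric_{\max}$.
\end{proof}

\section{Bounded scalar curvature after a blow-up}

From now until the end of this section we are in the setting of Theorem \ref{B}. We have $K_{\oX}=\pi^*K_{\oY}+E$ and $\pi^*B=D+E$. So $L=\pi^*(K_{\oY}+B)$ is nef and big. Each fiber of $E\to Z$ is a curve of $L$-degree zero which meets $D$ in one point. Hence the flow exists for all time, and part 2 follows from Theorem \ref{A}.

We choose $\Omega$ so that $\chi$ is the pullback of a K\"ahler form on $\oY$, and we omit $\pi^*$ from the notation. Let $y_D$ be the function which appears in $\vp_0=-c_1\log y_D$. Let $y_B=-\log|s_B|^2$, and put $y_E=y_B-y_D$. We denote the corresponding curvature forms by $\Theta_D,\Theta_B,\Theta_E$. After scaling $s_B$, we have $y_E\ge0$, and
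$$\omega_Y=\chi-2\ddb\log y_B$$
is a cusp metric on $\oY\setminus B=X\setminus E$. Its volume form is comparable to $\Omega/y_B^2$. The cohomology of a blow-up provides $a>0$, a smooth closed form $\alpha$ on $\oY$ and $f\in C^\infty(\oX)$ with
\begin{equation}\label{class}
\eta+a\Theta_E=\alpha+\ddb f .
\end{equation}
The estimates will be expressed in terms of
$$\sigma=\sigma(t)=\min(y_B,\,y_D+t),$$
which is finite on all of $X$. We first determine the potential and the volume form up to bounded errors.

\begin{proposition}\label{potential}
Uniformly on $X$,
\begin{align}
\vp-\vp_0&=nt\log t-2t\log\sigma+O(t)&&(t\ge1),\label{C0}\\
u&=n\log t-2\log\sigma+O(1)&&(t\ge2).\label{vol}
\end{align}
\end{proposition}

\begin{proof}
For the lower bound in (\ref{C0}) we use
\begin{align*}
v_1&=\vp_0-2t\log y_B+nt\log t-At,\\
v_2&=\vp_0-2t\log(y_D+\beta t)+nt\log t-At .
\end{align*}
Since $\omega_{v_1}=\omega_0+t\omega_Y$, the function $v_1$ is a subsolution for $A$ large.

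Put $\gamma=i\partial y_D\wedge\bar\partial y_D$. For $\beta$ large,
$$\omega_{v_2}=\omega_0+t\chi-\frac{2t\Theta_D}{y_D+\beta t}+\frac{2t\gamma}{(y_D+\beta t)^2}\ \ge\ t\chi+\frac{ct\,(\eta+\gamma)}{(y_D+\beta t)^2},$$
because $\omega_0\ge c\eta$ and $t\le(y_D+\beta t)^2$. Moreover $\chi^{n-1}\wedge(\eta+\gamma)\ge c\,\Omega$ on $X$. Away from $D$ this holds because $\chi$ has rank at least $n-1$ everywhere. Near $D=\{z_1=0\}$ we have $\eta+\gamma\ge c|z_1|^{-2}i\,dz_1\wedge d\bar z_1$, and $\chi$ is positive on $D$ because $\pi$ maps $D$ isomorphically onto $B$. Thus
$$\omega_{v_2}^n\ge ct^n(y_D+\beta t)^{-2}\,\Omega,$$
and $v_2$ is a subsolution for $A$ large.

By (\ref{short}), both $v_i-\vp$ are bounded above on compact time intervals. So $\vp\ge\max(v_1,v_2)$, which is the lower bound.

For the upper bound, consider on $X\setminus E$ the function
$$\Phi=ay_E-f-2t\log y_B+nt\log(1+t)+A(1+t).$$
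By (\ref{class}), $\eta+t\chi+\ddb\Phi=\alpha+t\omega_Y\le C(1+t)\omega_Y$. For $A$ large we have $\Phi>\vp$ at $t=0$, and
$$\dot\Phi>\log\big((C(1+t)\omega_Y)^n/\Omega\big).$$
On a compact time interval, (\ref{short}) gives
$$\vp-\Phi\le\vp_0-ay_E+2t\log(1+y_E)+O(1),$$
which tends to $-\infty$ along $D\cup E$. At a positive maximum of $\vp-\Phi$ we would have $\omega(t)\le C(1+t)\omega_Y$, and hence $\dot\vp<\dot\Phi$. This is impossible. Therefore, for $t\ge1$,
\begin{equation}\label{up2}
\vp\le ay_E-2t\log y_B+nt\log t+Ct .
\end{equation}

If $y_D\ge t$, or if $t$ stays in a bounded interval, then $\sigma\le Cy_D$ and the upper bound in (\ref{C0}) is (\ref{upper}). So let $t$ be large and $y_D\le t$. Then $|\vp_0|\le Ct$, and it suffices to bound $\vp$. If $y_E\le2t$, we use (\ref{up2}).

It remains to treat a point with $y_E\ge2t$. Cover $E$ by finitely many charts in which $E=\{z_1=0\}$, and in which $D$ is either $\{z_2=0\}$ or absent. The point lies on a disc $\{|z_1|^2\le e^{-t}\}\subset X$ on which the other coordinates are constant. On the boundary of this disc $y_E=t+O(1)$, so (\ref{up2}) gives $\vp\le(n-2)t\log t+Ct$ there. Since $\vp+Ct|z_1|^2$ is subharmonic on the disc, the same bound holds inside. As $\sigma\le2t$ at our point, (\ref{C0}) is proved.

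By (\ref{basic}) and (\ref{Rlow}), $G(t)=\vp-\vp_0-nt\log t$ is concave in $t$. Hence
$$\frac{G(2t)-G(t)}t\le u-n\log t-n\le\frac{G(t)-G(t/2)}{t/2}.$$
Since $\sigma(t)\le\sigma(2t)\le2\sigma(t)$, (\ref{vol}) follows from (\ref{C0}).
\end{proof}

Put $\tau=\tr_\omega\chi$, which is positive, and let $w=\vp-\vp_0-tu+nt$. From (\ref{basic}) and Proposition \ref{potential},
\begin{equation}\label{w}
\Box u=\tau,\qquad \Box w=\tr_\omega\omega_0,\qquad w=O(t)\ \text{ for }t\ge2 .
\end{equation}
The next proposition is our substitute for a bound on the Ricci potential $u$.

\begin{proposition}\label{barrier}
There is a smooth bounded function $H\ge0$ on $X\times[2,\infty)$ such that
$$\Box H\le-\frac\tau2-\frac{|\nabla u|^2}4+\frac Ct .$$
\end{proposition}

\begin{proof}
For a large constant $A$, let
$$p_1=y_B+A,\qquad p_2=w+\vp_0+ay_D+f+At .$$
Outside $E$ we have $\Box p_1=-\tr_\omega\Theta_B$. By (\ref{w}), (\ref{class}) and $\Theta_B=\Theta_D+\Theta_E$,
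$$\Box p_2=\tr_\omega(\eta-a\Theta_D-\ddb f)+A=\tr_\omega(\alpha-a\Theta_B)+A .$$
The forms $\alpha$ and $\Theta_B$ come from $\oY$, so they are bounded by multiples of $\chi$. Hence $\Box p_i\ge-C_2\tau$, with $C_2$ independent of $A$.

Since $w=O(t)$ and $\vp_0=-c_1\log y_D$, we can fix $A\ge4C_2$ so large that $p_2\ge A$ and $p_2$ is comparable to $y_D+t$. The functions $\psi_i=-2\log p_i$ then satisfy
$$\Box\psi_i=-\frac{2\Box p_i}{p_i}-\frac12|\nabla\psi_i|^2\le\frac\tau2-\frac12|\nabla\psi_i|^2 .$$

Let $m(s_1,s_2)$ be a regularized maximum. That is, $m$ is smooth and convex, its partial derivatives are nonnegative and add up to $1$, and $m=\max(s_1,s_2)$ when $|s_1-s_2|\ge1$. Put $\psi=m(\psi_1,\psi_2)$. It equals $\psi_2$ near $E$, so it is smooth on $X\times[2,\infty)$. The convexity of $m$ and of the squared norm gives
$$\Box\psi\le\frac\tau2-\frac12|\nabla\psi|^2 .$$

We have $\psi=-2\log\sigma+O(1)$. So by (\ref{vol}), $b=\psi-u+n\log t+C$ is bounded, and it is nonnegative for a suitable $C$. It satisfies
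$$\Box b\le-\frac\tau2-\frac12|\nabla\psi|^2+\frac nt .$$
For $H=b+b^2$ we get
$$\Box H=(1+2b)\Box b-2|\nabla b|^2\le-\frac\tau2-\frac12|\nabla\psi|^2-2|\nabla b|^2+\frac Ct .$$
Finally, $|\nabla u|^2\le2|\nabla\psi|^2+2|\nabla b|^2$.
\end{proof}

We now finish the proof of Theorem \ref{B}.

\begin{proof}
It is enough to consider $t\ge2$. All the functions to which we apply Lemma \ref{max} below are bounded above on compact time intervals, by section 2.

\begin{claim}
$\tau\le C/t$.
\end{claim}

\begin{proof}
The parabolic Schwarz computation for the holomorphic map $\pi:X\to\oY$ gives
\begin{equation}\label{schwarz}
\Box\tau\le-|\nabla d\pi|^2+C\tau^2,\qquad |\nabla\tau|^2\le\tau|\nabla d\pi|^2 .
\end{equation}
Hence $\Box\log\tau\le C\tau$. For $A$ large, $Q=\log(t\tau)+AH$ satisfies $\Box Q\le-\tau+C/t$. Since $H$ is bounded, this is negative wherever $Q$ is large, and Lemma \ref{max} bounds $Q$.
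\end{proof}

Next let $S=R+2|\nabla u|^2+\tau$. Since $\Box u=\tau$, the Bochner formula reads
$$\Box|\nabla u|^2=-|\nabla\nabla u|^2-|\nabla\bar\nabla u|^2+2\,\mathrm{Re}\langle\nabla\tau,\nabla u\rangle .$$
From $\ddb u=-\ric-\chi$ and $|\chi|\le\tau$ we get $|\nabla\bar\nabla u|^2\ge\frac34|\ric|^2-3\tau^2$. From (\ref{schwarz}) we get $4|\nabla\tau||\nabla u|\le|\nabla d\pi|^2+4\tau|\nabla u|^2$. Together with $\Box R=|\ric|^2$, these give
$$\Box S\le-\frac12|\ric|^2+4\tau|\nabla u|^2+C\tau^2 .$$
Using the claim, $|\ric|^2\ge R^2/n$ and $R\le tR^2/(4n)+n/t$, we obtain
$$\Box(tS)\le-\frac{tR^2}{4n}+C|\nabla u|^2+\frac Ct .$$
So for $A$ large, $Q=tS+AH$ satisfies
$$\Box Q\le-\frac{tR^2}{4n}-|\nabla u|^2+\frac Ct .$$
Where $Q$ is large, one of $tR$ and $t|\nabla u|^2$ is large, and then $\Box Q<0$. By Lemma \ref{max}, $Q\le C$, and hence $R\le C/t$. With (\ref{Rlow}), this proves part 1.

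It remains to prove part 3. The curvature of $\omega_0$ is bounded, so the Schwarz computation for the identity map gives $\Box\log\tr_\omega\omega_0\le C_0\tr_\omega\omega_0$. By (\ref{w}) and Lemma \ref{max}, $\log\tr_\omega\omega_0-C_0w$ is bounded above. Hence $\tr_\omega\omega_0\le e^{Ct}$. Since $\omega(t)^n\le Ct^n\omega_0^n$ by (\ref{Rlow}), the upper bound follows.

For the lower bound, fix $x\in E\cap X$. By (\ref{C0}), $\hp(x,t)=-2\log t+O(1)$. Apply Claim \ref{stretch} with $s=t/K$ and $K$ a large constant. It gives $\max g_t\ge e^{2t/K}$ for all large $t$.
\end{proof}

\begin{remark}
The following picture led us to the examples. It is neither proved nor used here. For $n=2$, the affine line $E\cap X$ has constant area and is pushed into the cusp, to depth $y_B\sim t$. Near its tip the metric should resemble a Taub-NUT space. This space is Ricci flat, but it moves with respect to the complex coordinates of $X$. The motion is generated by the gradient of a harmonic function which is not pluriharmonic, so it contributes to the Ricci tensor but not to its trace.
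\end{remark}

\section{Finite time singularities and closed surfaces}

We first prove Theorem \ref{C}.

\begin{proof}
The hypothesis gives $\nu^*(\eta+T\chi)=\ddb h_0$ for a smooth function $h_0$. Hence
$$\nu^*(\eta+t\chi)=\frac{T-t}T\,\nu^*\eta+\frac tT\,\ddb h_0 .$$
Take $\theta\ge\nu^*\eta/T$, and apply Lemma \ref{curve} with $\epsilon=T-t$ and $\ell=1/(T-t)$. For $t$ near $T$ we get
$$\vp(x,t)\le2T\log(T-t)+C .$$
Suppose that $R(x,t)\le\beta(T-t)^{-2}$ for $t$ near $T$. Integrating $\ddot\vp=-R$ twice gives $\vp(x,t)\ge\beta\log(T-t)-C$. Hence $\beta\ge2T$.
\end{proof}

We end with the proof of Theorem \ref{Dthm}, in which $D=\emptyset$ and $\eta=\omega_0$.

\begin{proof}
The canonical model carries an orbifold K\"ahler-Einstein metric $\omega_\infty$ with $\ric(\omega_\infty)=-\omega_\infty$ \cite{Ko2}. Write $\omega_\infty^2=e^{\vp_\infty}\Omega$. The resolution is crepant, so $\vp_\infty$ is continuous on $X$. Outside the exceptional curves $E_j$ we have $\omega_\infty=\chi+\ddb\vp_\infty$.

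The intersection matrix of the $E_j$ is negative definite, so there are $a_j>0$ such that $[\eta]+2\pi\sum a_jc_1(E_j)$ has degree zero on every $E_j$. The singularities are rational, so a form in this class is $\partial\bar\partial$-exact near $\bigcup E_j$. We can therefore choose Hermitian metrics for which $y=-\sum a_j\log|s_{E_j}|^2$ has the following property: $\alpha=\eta+\ddb y$ vanishes near $\bigcup E_j$. In particular $\alpha\le C_0\omega_\infty$.

For small $\epsilon>0$, the function $t\vp_\infty-\epsilon y+2(t\log t-t)-C$ is a subsolution. The function
$$\Phi=t\vp_\infty+y+2\int_0^t\log(C_0+1+s)\,ds+C$$
satisfies $\eta+t\chi+\ddb\Phi\le(C_0+t)\omega_\infty$ and tends to $+\infty$ along the $E_j$. It is an upper barrier by the argument used for (\ref{up2}). Put $G=\vp-2(t\log t-t)$ and let $\epsilon\to0$. For $t\ge2$ we obtain
\begin{equation}\label{orb}
t\vp_\infty-C\le G\le t\vp_\infty+y+C\log t .
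\end{equation}

Let $(z_1,z_2)$ be orbifold coordinates at the $A_{m-1}$ point, in which $\mathbb Z_m$ acts with weights $(1,-1)$. Then $z=z_1^m$ and $z_2/z_1^{m-1}$ are coordinates on a chart of $X$. Consider the disc in this chart on which the second coordinate vanishes, and let $x$ be its center. It meets $\bigcup E_j$ only at $x$.

On this disc, $\vp_\infty$ is a smooth function of $z_1$. Its Laplacian in $z_1$ is positive at $z_1=0$, because the pullback of $\chi$ vanishes there. Hence, for some $\kappa>0$,
$$M_r\vp_\infty=\vp_\infty(x)+\kappa r^{2/m}+o(r^{2/m}).$$
Use (\ref{orb}) and the left inequality in (\ref{disc}) with $r=t^{-m/2}$. This gives
$$G(x,t)\le t\vp_\infty(x)+C_3\log t .$$
Now take $r=(K\log t/t)^{m/2}$, where $\kappa K>C_3+1$. By (\ref{orb}), $M_rG-G(x,t)\ge2$ for large $t$. Since $tr^2\to0$, the right inequality in (\ref{disc}) gives
$$\max_{|z|\le r}g_t\ge\Big(\frac t{K\log t}\Big)^m .$$

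If $t\,\ric_{\min}\ge-m'$ held for all large $t$ with some $m'<m$, we would have $g_t\le Ct^{m'}$. This is a contradiction, and the first inequality follows. The second follows from $\ric_{\max}=R-\ric_{\min}$ and (\ref{Rlow}).
\end{proof}

\end{document}
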